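\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
\Large{\bf A necessary and sufficient condition for geometric consistency of principal component scores in high-dimensional mixture models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
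\end{center}

\begin{abstract}
We determine when the first $k-1$ sample principal component scores of data from a $k$-class mixture gather at the vertices of a simplex. Yata and Aoshima gave sufficient conditions for a fixed sample size and a hierarchical arrangement of the class means. We define a nonrandom index from the means, covariance matrices and sizes of the classes, and prove that the error of the scores has the same order as this index, for every sample size, dimension and arrangement of the means. Thus the scores are consistent if and only if the index tends to zero. We assume a fourth moment bound, class proportions bounded below, and covariance matrices that are comparable with one another but otherwise arbitrary. Without the moment bound or the comparability, no criterion based on means and covariance matrices exists. We evaluate the index in several cases and obtain, among other results, the exact amount by which the traces of two covariance matrices may differ.
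\end{abstract}

\section{Introduction}
When the dimension $d$ of a data set far exceeds the sample size $n$, the observations tend to form a rigid configuration. Such geometric representations of high-dimension, low-sample-size (HDLSS) data were found by \citet{Hall:2005} and \citet{Ahn:2007}. \citet{Jung:2009} and \citet{Yata:2012} drew their consequences for principal component analysis (PCA), and \citet{Nakayama:2026} gave finite-sample versions. For mixture models, \citet{Yata:2015} proved that the sample principal component (PC) scores converge to explicit points, one for each class; see also \citet{Yata:2020}. They called this property geometric consistency.

Much has since been learned about spectral clustering with growing $n$. \citet{Cai:2018} found minimax rates for singular subspaces under i.i.d.\ noise, and \citet{Cai:2022} allowed the coordinates to have unequal variances. \citet{Loffler:2021} and \citet{Zhang:2024} obtained exponential misclustering bounds. \citet{Abbe:2022} and \citet{Agterberg:2022} handled unequal covariance matrices by altering the diagonal of the Gram matrix. \citet{Kawamoto:2023} treated ordinary PCA for two Gaussian classes whose leading eigenvectors are parallel to the mean difference. These papers give sufficient conditions, and their lower bounds concern worst cases or special noise. Exact spectral limits for Gaussian mixtures are known when $d$ is proportional to $n$ \citep{Benaych:2016,BenArous:2025}. To our knowledge, no earlier result decides, for a given mixture with unequal covariance matrices and arbitrary $(n,d)$, whether the ordinary PC scores are consistent. The main contribution of this paper is such a criterion, together with the exact order of the error.

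Let $\Pi_1,\dots,\Pi_k$ $(k\ge2)$ be $d$-variate populations with means $\mu_i$ and covariance matrices $\Sigma_i$. The data matrix $X=(x_1,\dots,x_n)$ has independent columns, and $x_j=\mu_{i(j)}+e_j$ is drawn from $\Pi_{i(j)}$. We condition on the unobserved labels $i(j)$. Let $n_i$ be the size of class $i$, and put
\[
r=k-1,\qquad \eta_i=n_i/n,\qquad t_i=\tr(\Sigma_i),\qquad \Sigma_*=\Sigma_1+\dots+\Sigma_k .
\]
Write $\mu_{i,i'}=\mu_i-\mu_{i'}$, $\Delta_{i,i'}=\|\mu_{i,i'}\|^2$ and $\Delta_{\min}=\min_{i<i'}\Delta_{i,i'}$. The between-class covariance matrix $\Sigma_B=\sum_{i<i'}\eta_i\eta_{i'}\mu_{i,i'}\mu_{i,i'}^T$ has eigenvalues $\tilde\lambda_1\ge\tilde\lambda_2\ge\cdots$. The total covariance matrix $\Sigma=\Sigma_B+\sum_i\eta_i\Sigma_i$ has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenvectors $h_1,h_2,\dots$. We set $\lambda_s=0$ for $s>d$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$.

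Let $P_n=I_n-1_n1_n^T/n$ and $G=P_nX^TXP_n$, so that $G/(n-1)$ is the dual sample covariance matrix. We regard $G$ as an operator on $1_n^\perp$. Let $\hat U=(\hat u_1,\dots,\hat u_r)$ consist of its leading orthonormal eigenvectors, with ties broken arbitrarily. The $j$th row of $n^{1/2}\hat U$ is the vector of normalized PC scores of $x_j$. With $\eta_{(l)}=\eta_1+\dots+\eta_l$ and $\eta_{(0)}=0$, define $U=(u_1,\dots,u_r)$ by
\[
n^{1/2}u_{lj}=\begin{cases}
0&\text{if } i(j)<l,\\
[(1-\eta_{(l)})/\{\eta_l(1-\eta_{(l-1)})\}]^{1/2}&\text{if } i(j)=l,\\
-[\eta_l/\{(1-\eta_{(l)})(1-\eta_{(l-1)})\}]^{1/2}&\text{if } i(j)>l.
\end{cases}
\]
The columns of $U$ form an orthonormal basis of the vectors in $1_n^\perp$ that are constant on each class. The rows of $n^{1/2}U$ are the $k$ vertices of a simplex.

Theorem 3 of \citet{Yata:2015} states that $\hat U\to U$ in probability, with suitable signs, when $d\to\infty$, the $n_i$ are fixed and their Conditions 2 to 6 hold. These conditions are:
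\begin{itemize}
\item[(Y2)] $\max_i\tr(\Sigma_i^2)=o(\Delta_{\min}^2)$;
\item[(Y3)] $\max_j\var(\|e_j\|^2)=o(\Delta_{\min}^2)$;
\item[(Y4)] $\max_{i,i'}|t_i-t_{i'}|=o(\Delta_{\min})$;
\item[(Y5)] the vectors $\mu_{i,i+1}$ are asymptotically orthogonal, and $\Delta_{i+1,i+2}=o(\Delta_{i,i+1})$ for $i\le k-2$;
\item[(Y6)] $\mu_{i,i+1}^T\Sigma_{i'}\mu_{i,i+1}=o(\Delta_{\min}^2)$ for $i\le k-2$ and all $i'$.
\end{itemize}
For general means the simplex may be rotated, which is immaterial for clustering. Let the columns of $W$ be an orthonormal basis of the vectors that sum to zero on each class. We measure the error by
\[
\cL=\|W^T\hat U\|_F^2=r-\|U^T\hat U\|_F^2 .
\]
This is the within-class variance of the normalized scores. It satisfies $\cL\le\min_O\|\hat U-UO\|_F^2\le2\cL$, where $O$ ranges over the orthogonal matrices. We call the scores \emph{geometrically consistent} if $\cL\to0$ in probability. All limits are taken along an arbitrary sequence of models with fixed $k$, in which $n$ and $d$ may each be bounded or not.

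We use the following conditions, in which $C_0$ is a constant.
\begin{condition}
$\var(e_j^TAe_j)\le C_0\tr\{(A\Sigma_{i(j)})^2\}$ for all $j$ and all symmetric $A$.
\end{condition}
\begin{condition}
$\Sigma_i\le C_0\Sigma_{i'}$ for all $i,i'$.
\end{condition}
\begin{condition}
$n_i\ge2$ and $\eta_i\ge1/C_0$ for all $i$. Also, $\Sigma_*\ne0$ and $\lambda_r>0$.
\end{condition}
Condition 1 holds for Gaussian classes, and more generally when $e_j$ is a linear image of independent variables with bounded kurtosis. Condition 2 permits any spectrum and does not require common eigenvectors. The last part of Condition 3 only excludes noiseless data and data with fewer than $r$ principal components.

Section 2 gives explicit conditions for two classes. Section 3 contains the main theorem and its consequences for any $k$. There we also show, without Conditions 1 to 3, that (Y6) is redundant in the theorem quoted above. Section 4 gives examples, including ones showing that Conditions 1 and 2 cannot be deleted. All proofs are in the Appendix.

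\section{PC scores for two classes}
\subsection{Preliminary}
Let $k=2$ and define
\[
D_1=\eta_2\Delta_{1,2}-\frac{t_1-t_2}{n},\qquad D_2=\eta_1\Delta_{1,2}+\frac{t_1-t_2}{n},\qquad D=\min(D_1,D_2).
\]
The vector $u_1$ is an eigenvector of $E(G)$, and so is every contrast within class $i$. The first of these eigenvalues exceeds the second by $n_iD_i$. Thus $D$ is the part of the signal left after the difference of the traces is paid for. When $D>0$, put
\[
\beta=\frac{\mu_{1,2}^T\Sigma_*\mu_{1,2}+\tr(\Sigma_*^2)/n}{D^2},\qquad
\vartheta=\Big\|\frac{\Sigma_1}{D_1}+\frac{\Sigma_2}{D_2}\Big\| .
\]

\subsection{Consistency of PC scores when $k=2$}
\begin{theorem}\label{thm1}
Let $k=2$ and assume Conditions 1 to 3.
\begin{itemize}
\item[(i)] If the scores are geometrically consistent, then $D>0$ eventually, $\beta\to0$ and $\limsup\vartheta\le1$.
\item[(ii)] If $D>0$, $\beta\to0$ and $\limsup\vartheta<1$, then they are geometrically consistent. Moreover, $\cL$ is $O_P(\beta)$ and is not $o_P(\beta)$.
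\end{itemize}
\end{theorem}
The boundary case $\limsup\vartheta=1$ is settled by Theorem \ref{thm2} below. It cannot occur for bounded $n$, because $\vartheta^2\le n\beta$. Hence we have the following result.
\begin{corollary}\label{cor1}
Let $k=2$, let $n$ be bounded and assume Conditions 1 to 3. The scores are geometrically consistent if and only if
\[
D\big/\{\mu_{1,2}^T\Sigma_*\mu_{1,2}+\tr(\Sigma_*^2)\}^{1/2}\to+\infty .
\]
\end{corollary}

\section{PC scores for several classes}
\subsection{Population scores with corrected traces}
Put
\[
B=E(X)U,\qquad \cY=(n_1^{1/2}\Sigma_1^{1/2},\dots,n_k^{1/2}\Sigma_k^{1/2}),\qquad \cX=(B,\cY).
\]
Then $BB^T=n\Sigma_B$ and $\cX\cX^T=n\Sigma$, so $\cX^T\cX$ is a population version of $G$. Its first $r$ coordinates describe variation between classes, and its other $kd$ coordinates describe variation within classes. We split $f\in\R^{r+kd}$ accordingly as $(f^0,f^1)$.

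In the sample, the diagonal of $X^TX$ is also inflated by the squared length of the noise, by an amount that depends on the class. To reflect this, define for $\tau\in\R^k$
\[
\cK(\tau)=\cX^T\cX+\cT(\tau),\qquad
\cT(\tau)=\diag\big\{U^T\diag(\tau_{i(1)},\dots,\tau_{i(n)})U,\ \tau_1I_d,\dots,\tau_kI_d\big\}.
\]
Let $\kappa_1\ge\kappa_2\ge\cdots$ be the eigenvalues of $\cK(\tau)$, with orthonormal eigenvectors $f_1,f_2,\dots$. Let $\tau_{\max}=\max_i\tau_i$ and $\kappa_+=\max(\kappa_{r+1},\tau_{\max})$. We call $\tau$ \emph{admissible} if $\kappa_r>\kappa_+$. In that case we set
\begin{gather*}
z=(\kappa_r+\kappa_+)/2,\qquad \cR=\{zI-\cK(\tau)\}^{-1},\\
\ell(\tau)=\sum_{l=1}^r\|f_l^1\|^2,\qquad \rho(\tau)=\|\cR\cX^T\Sigma_*^{1/2}\|_F^2,\qquad J(\tau)=\ell(\tau)+\rho(\tau).
\end{gather*}
Here $\ell$ is the error of the population scores, and $\rho$ will account for sampling. The appropriate $\tau$ is determined by the $k$ equations
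\begin{equation}\label{fp}
\tau_i=t_i+\tr(\Sigma_i\cX\cR\cX^T),\qquad i=1,\dots,k.
\end{equation}
They are of the type used for Gram matrices of mixtures by \citet{Benaych:2016}, except that the means are retained and the spectral argument is the midpoint of the gap. Our index is
\[
\cI=\min\big[1,\ \inf\{J(\tau):\tau\text{ is an admissible solution of (\ref{fp})}\}\big],\qquad \inf\emptyset=\infty .
\]
It depends only on the $n_i$, $\mu_i$ and $\Sigma_i$.

\subsection{Consistency of PC scores for any $k$}
The main result holds for every finite $n$ and $d$.
\begin{theorem}\label{thm2}
Assume Conditions 1 to 3. There is a constant $c>0$ depending only on $C_0$, and for each $\omega>0$ a constant $C_\omega$ depending only on $C_0$ and $\omega$, such that
\[
P(\cL\le C_\omega\,\cI)\ge1-\omega\qquad\text{and}\qquad P(\cL\ge c\,\cI)\ge c .
\]
In particular, the scores are geometrically consistent if and only if $\cI\to0$.
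\end{theorem}

With a common covariance matrix, the correction $\tau$ drops out.
\begin{corollary}\label{cor2}
Assume Conditions 1 and 3 and $\Sigma_1=\dots=\Sigma_k$. Put
\[
\ell_0=\sum_{l=1}^r\frac{h_l^T\Sigma_1h_l}{\lambda_l},\qquad
\rho_0=\frac1n\sum_{s>r}\Big(\frac{\lambda_s}{\lambda_r-\lambda_s}\Big)^2,
\]
with $\rho_0=\infty$ if $\lambda_r=\lambda_{r+1}$. Then Theorem \ref{thm2} holds with $\min(1,\ell_0+\rho_0)$ in place of $\cI$.
\end{corollary}
Note that $\ell_0$ is the within-class variance of the normalized true PC scores.

The next result allows unequal covariance matrices. It dispenses with (Y5) and (Y6), relaxes (Y2) and (Y4) by a factor $n$, and shows that the relaxed form of (Y2) is necessary. The role of $\Delta_{\min}$ is played by $\tilde\lambda_r$, which has the same order under (Y5).
\begin{corollary}\label{cor3}
Assume Conditions 1 to 3, $\|\Sigma_*\|=o(\tilde\lambda_r)$ and $\max_{i,i'}|t_i-t_{i'}|=o(n\tilde\lambda_r)$. The scores are geometrically consistent if and only if $\tr(\Sigma_*^2)=o(n\tilde\lambda_r^2)$.
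\end{corollary}

Finally, we give a sufficient condition that uses none of Conditions 1 to 3.
\begin{proposition}\label{pro1}
Suppose that $\tilde\lambda_r>0$ and
\[
\tr(\Sigma_*^2)=o(\tilde\lambda_r^2),\qquad \max_j\var(\|e_j\|^2)=o(n\tilde\lambda_r^2),\qquad \max_{i,i'}|t_i-t_{i'}|=o(n\tilde\lambda_r).
\]
Then the scores are geometrically consistent. For fixed $n_i\ge1$, (Y2) to (Y5) alone imply that $\hat U\to U$ in probability, with suitable signs.
\end{proposition}

\begin{remark}
The proof of Theorem \ref{thm2} passes from the population to the sample by inserting one observation at a time and following a stopped martingale. This device is due to \citet{Cheng:2024}, who used it for ridge regression; see also \citet{Srivastava:2013}. Here the resolvent is indefinite, and we also need to count eigenvalues and to bound its fluctuation from below. This treats small $\cI$. For the other cases we append noiseless coordinates that reveal the classes. Doing so can only decrease $\cL$, and it leads to a model in which $J$ takes a prescribed small value.
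\end{remark}

\section{Examples}
Throughout this section the classes have equal sizes, and $h,h',h''$ are orthonormal vectors.

\subsection{Unequal traces}
Let $k=2$, with Gaussian classes, $\Sigma_1=2I_d$ and $\Sigma_2=I_d$. Then $D=\Delta_{1,2}/2-d/n$. If $D>0$, then $\beta$ has the order of $\Delta_{1,2}/D^2$, and $\vartheta\le3/D\le\beta$. By Theorem \ref{thm1}, for any behavior of $n$ and $d$, consistency holds if and only if
\[
(\Delta_{1,2}-2d/n)/\Delta_{1,2}^{1/2}\to+\infty .
\]
By comparison, (Y4) requires $\Delta_{1,2}/d\to\infty$.

\subsection{Noise larger than the smallest separation}
Let $k=3$, with Gaussian classes, $\mu_1=dh$, $\mu_2=-\mu_3=h'$ and $\Sigma_i=dhh^T$. Then $\Sigma=(2d^2/9+d)hh^T+(2/3)h'h'^T$, so that $\ell_0=O(1/d)$ and $\rho_0=0$. By Corollary \ref{cor2} the scores are consistent as $d\to\infty$, although $\|\Sigma_i\|/\Delta_{\min}\to\infty$.

\subsection{The roles of Conditions 1 and 2}
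For each of these conditions, we give two sequences of models that satisfy the other conditions and share the same $n_i$, $\mu_i$ and $\Sigma_i$. One is consistent as $d\to\infty$ and the other is not. So if either condition is deleted, no function of these quantities can decide consistency.

For Condition 1, take $k=2$, $n=4$, $\mu_1=-\mu_2=h$ and $e_j=\xi_jh'$. If the $\xi_j$ are standard normal, the scores are inconsistent by Corollary \ref{cor1}. Suppose instead that $\xi_j=\pm d^{1/2}$ with probability $1/(2d)$ each, and $\xi_j=0$ otherwise. Then $P(\cL=0)\to1$.

For Condition 2, take $k=3$, $n=6$, $\mu_1=dh$ and $\mu_2=-\mu_3=h'$. Let $e_j=\xi_jh''$ for the members $j=1,2$ of class 1, and $e_j=0$ otherwise. Put $w=(1,-1,0,0,0,0)^T/\sqrt2$. The components of $XP_n$ along $h$, $h'$ and $h''$ are
\[
2d\,u_1^T/\sqrt3,\qquad 2u_2^T,\qquad (\xi_1+\xi_2)u_1^T/\sqrt3+(\xi_1-\xi_2)w^T/\sqrt2 .
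\]
Thus $\hat u_1\to\pm u_1$, and $u_2$ is an eigenvector with eigenvalue $4$. The remaining eigenpair in the span of $u_1,u_2,w$ tends to $((\xi_1-\xi_2)^2/2,\,w)$. If the $\xi_j$ are random signs, this limiting eigenvalue is at most $2$, and $\cL\to0$. If they are standard normal, $\cL\to1$ on an event of probability $P(\chi_1^2>4)>0$.

\section{Concluding remarks}
Under Conditions 1 to 3, a single nonrandom index gives the order of the error of the PC scores, whatever the sample size, the dimension and the means. Theorem \ref{thm1} displays the three ways in which PCA can fail to reveal the classes. The traces may differ too much ($D\le0$), a noise direction may overtake the signal ($\vartheta>1$), or the noise may be too large for the remaining gap ($\beta\not\to0$).

The results have two limitations. When $n$ grows, $\cL$ is an average over the observations, so we do not characterize exact recovery of all labels. Also, we do not treat vanishing class proportions or growing $k$.

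\appendix
\section{Appendix}
Constants $C,c>0$, and those implicit in $\asymp$, depend only on $C_0$; note that $k\le C_0$. Put $t=(t_1,\dots,t_k)^T$ and $S=\Sigma_*^{1/2}$, and write $\Sigma_i=S\Omega_iS$ with $0\le\Omega_i\le I$. We use two standard facts.

(F1) For nonrandom $A$, Conditions 1 and 2 give $E\|Ae_j\|^2\asymp\|AS\|_F^2$ and $E\|Ae_j\|^4\le C(E\|Ae_j\|^2)^2$. For symmetric $A$ they give $\var(e_j^TAe_j)\le C\|SAS\|_F^2$. By independence, the fourth moment inequality extends to $y=y_0+\sum_jA_je_j$ with nonrandom $y_0$ and $A_j$. The Paley--Zygmund inequality then gives $P(\|y\|^2\ge E\|y\|^2/2)\ge c$.

(F2) A sum of nonnegative adapted variables is $O_P(1)$ if the sum of their conditional means is. The maximal norm of a Euclidean martingale started at zero is $O_P(1)$ if the sum of the conditional second moments of its increments is. The same statements hold for $o_P(1)$. They follow by stopping the predictable sum and applying the Markov or Doob inequality.

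We extend the notation of Section 3.1 to any pair $(\zeta,\tau)$ such that $\zeta>\tau_{\max}$ and $\zeta$ is not an eigenvalue of $\cK(\tau)$. Let $\cR=\cR(\zeta,\tau)=\{\zeta I-\cK(\tau)\}^{-1}$, with blocks $\cR_{00},\cR_{10},\cR_{11}$ under the splitting $(f^0,f^1)$. Let $N$ consist of the first $r$ columns of $\cX\cR$, and put
\begin{gather*}
g_i=(\zeta-\tau_i)^{-1},\qquad g=\max_ig_i,\qquad Q=I_d+\cX\cR\cX^T,\\
a=\|SQS\|_F,\qquad b=\|SN\|_F,\qquad \rho=\|\cR\cX^TS\|_F^2 .
\end{gather*}
We have $\rho>0$ because $\Sigma_*\neq0$. Equation (\ref{fp}) says that $\tau_i=\tr(\Sigma_iQ)$ at $\zeta=z$. For admissible $\tau$, let $\gamma_0=\kappa_r-z=z-\kappa_+$.

\subsection{Lemmas and their proofs}
\begin{lemma}\label{lem1}
Let $A$ be symmetric with eigenvalues $\alpha_1\ge\alpha_2\ge\cdots$, and let $\hat P$ project onto $r$ leading eigenvectors. Let $P$ be an orthogonal projection of rank $r$. Put $\ell=\|(I-P)\hat P\|_F^2$ and, for $\zeta$ outside the spectrum, $\Theta(\zeta)=\|(I-P)(\zeta I-A)^{-1}P\|_F$. Then
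\[
\Theta(\zeta)\le2\|(\zeta I-A)^{-1}\|\,\ell^{1/2}.
\]
If $\ell\le1/2$ and $\alpha_{r+1}<\zeta_l<\alpha_l$ for $l\le r$, then $\ell\le2\sum_{l=1}^r(\alpha_l-\zeta_l)^2\Theta(\zeta_l)^2$.
\end{lemma}
\begin{proof}
Let $R=(\zeta I-A)^{-1}$. The first claim follows from $R=\hat PR+R(I-\hat P)$ and $\|(I-\hat P)P\|_F^2=\ell$. For the second, let $p_s$ be the eigenvectors of $A$. At $\zeta=\zeta_l$, the eigenvalues of $R$ with indices $l$ and $s>r$ have opposite signs. Hence
\[
2\Theta(\zeta_l)^2=\|RP-PR\|_F^2\ge2(\alpha_l-\zeta_l)^{-2}\sum_{s>r}(p_l^TPp_s)^2 .
\]
In terms of the principal angles $\theta_m$ between the two ranges, $\sum_{l\le r<s}(p_l^TPp_s)^2=\sum_m\sin^2\theta_m\cos^2\theta_m\ge\ell(1-\ell)$.
\end{proof}

\begin{lemma}\label{lem2}
Assume Conditions 2 and 3.
\begin{itemize}
\item[(i)] $\rho\asymp ng^2a^2+b^2$, $\ \|\cR_{10}\|_F\asymp\sqrt n\,gb$ and $\|\cR_{11}\|\le g+Cng^2a$.
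\item[(ii)] Let primes refer to a second pair $(\zeta',\tau')$, and put $m=|\zeta'-\zeta|+\|\tau'-\tau\|_\infty$. Then
\[
\rho'\le(1+m\|\cR'\|)^2\rho,\qquad \|S(Q'-Q)S\|_1\le m(\rho\rho')^{1/2}.
\]
\item[(iii)] If $\tau$ is admissible, $J(\tau)\le1/4$ and $\zeta=z$, then $1/\gamma_0\le C\sqrt n\,g$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\Gamma=\diag(g_1I_d,\dots,g_kI_d)$. The identity $(\zeta I-\cT)\cR=I+\cX^T\cX\cR$ gives
\[
\cX\cR=(N,\ Q\cY\Gamma),\qquad \cR_{10}=\Gamma\cY^TN,\qquad \cR_{11}=\Gamma+\Gamma\cY^TQ\cY\Gamma .
\]
Now use $cng^2\Sigma_*\le\cY\Gamma^2\cY^T\le ng^2\Sigma_*$.

(ii) We have $\cR'-\cR=\cR'\Xi\cR$, where $\Xi=\cR^{-1}-\cR'^{-1}$ has norm at most $m$. Both bounds follow.

(iii) If $\kappa_+=\tau_{\max}$, then $g=1/\gamma_0$. Otherwise $f=f_{r+1}$ satisfies $\cR f=f/\gamma_0$. Also $\|f^0\|^2\le\sum_{s>r}\|f_s^0\|^2=\ell$ and $\|\cR\|=1/\gamma_0$. Therefore $f^{1T}\cR_{11}f^1\ge(1-3\ell)/\gamma_0\ge1/(4\gamma_0)$. By (i), $1/\gamma_0\le C(g+ng^2a)\le C\sqrt n\,g$.
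\end{proof}

Let $\hat R(\zeta)$ be the inverse of $\zeta I-G$ on $1_n^\perp$, extended by zero. It is set to zero if the inverse does not exist.

\begin{lemma}\label{lem3}
Assume Conditions 1 to 3. Consider a sequence of models, pairs $(\zeta,\tau)$ and numbers $\gamma>0$, and put $\alpha=a+\gamma b$. Suppose that
\[
\tau_i=\tr(\Sigma_iQ)\ \text{ for all } i,\qquad \|\cR\|+g=O(1/\gamma),\qquad \epsilon:=\alpha(\sqrt n\,g+1/\gamma)\to0 .
\]
\begin{itemize}
\item[(i)] With probability tending to one, $\zeta$ is not an eigenvalue of $G$, and $G$ and $\cK(\tau)$ have the same number of eigenvalues above $\zeta$.
\item[(ii)] $U^T\hat R(\zeta)U=\cR_{00}+o_P(1/\gamma)$ and $\gamma\|W^T\hat R(\zeta)U\|_F=O_P(\sqrt n\,g\alpha)$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: interpolation.} We work in $\R^d\oplus\R\oplus\R^n$. We embed $e_j,\Sigma_i,S$ in the first summand and $U,W,1_n$ in the last. Let $\delta_j$ be the $j$th unit vector of the last summand, and let $m_i=(\mu_i,1,0)$. With $i=i(j)$, define
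\begin{align*}
H_0&=\diag(I_d,0,0)+\sum_{j=1}^n\big(g_i^{-1}\delta_j\delta_j^T-m_i\delta_j^T-\delta_jm_i^T-g_i\Sigma_i\big),\\
H_j&=H_{j-1}+g_i\Sigma_i+\tau_i\delta_j\delta_j^T-e_j\delta_j^T-\delta_je_j^T,\qquad R_j=H_j^{-1}.
\end{align*}
The middle coordinate is a Lagrange multiplier for the constraint of orthogonality to $1_n$. So $H_j$ has one more negative eigenvalue than its compression to $\R^d\oplus1_n^\perp$. Outside the middle row and column, $R_j$ is the inverse of this compression, extended by zero.

For $j=n$, the Schur complement of $I_d$ in the compression is $\zeta I-G$. Thus the last diagonal block of $R_n$ is $\hat R(\zeta)$, and the number of negative eigenvalues of $H_n$ is one plus the number of eigenvalues of $G$ above $\zeta$.

For $j=0$, the range of $W$ is invariant and $H_0$ is positive definite on it. The rest of the compression is
\[
\begin{pmatrix}I_d-\sum_in_ig_i\Sigma_i&-B\\-B^T&\zeta I_r-\cT_{00}\end{pmatrix},
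\quad\text{which arises from}\quad
\begin{pmatrix}I_d&-\cX\\-\cX^T&\zeta I-\cT\end{pmatrix}
\]
by eliminating the last $kd$ coordinates, whose block is positive definite. Hence the number of negative eigenvalues of $H_0$ is one plus the number of eigenvalues of $\cK(\tau)$ above $\zeta$. Moreover, the first diagonal block of $R_0$ is $Q$, and the first and last blocks of $R_0U$ are $N$ and $U\cR_{00}$.

\emph{Step 2: the quantities to be followed.} Put $v_i=\sqrt n\,g_im_i$, $V=(U,v_1,\dots,v_k)$ and
\[
L=\Big(\frac S\alpha,\ V,\ \frac{W}{\sqrt n\,g\alpha}\Big),\qquad F=(S,\ \gamma V),\qquad Y_j=L^TR_jF .
\]
The matrix $Y_j$ has $3\times2$ blocks $Y_j^{11},\dots,Y_j^{32}$, and $Y_j^{21}=(\alpha/\gamma)(Y_j^{12})^T$. Also,
\begin{equation}\label{trace}
\tr(\Sigma_iR_j)-\tau_i=\alpha\tr\{\Omega_i(Y_j^{11}-Y_0^{11})\}.
\end{equation}
We claim that $\|Y_0\|_F=O(1)$. The third block row is zero and $\|Y_0^{11}\|_F\le1$. Let $\bar\delta_i=\sqrt n\,n_i^{-1}\sum_{i(j)=i}\delta_j$, which has bounded norm. Then $v_i=\bar\delta_i-g_iH_0\bar\delta_i$, so that
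\[
R_0v_i=R_0\bar\delta_i-g_i\bar\delta_i,\qquad v_{i'}^TR_0v_i=\bar\delta_{i'}^TR_0v_i .
\]
The vector $\bar\delta_i$ lies in the span of $U$ and $1_n$, and $R_01_n$ is supported on the middle coordinate. Therefore $\|SR_0V\|_F\le Cb$ and $\|V^TR_0V\|_F=O(1/\gamma)$. This proves the claim.

Let $M=\log(1/\epsilon)$. We stop the process, setting all later increments to zero, as soon as one of three events occurs: $\|Y_j\|_F>M$; some quantity in (\ref{trace}) exceeds $\alpha$ in absolute value; or a step is irregular in the sense defined below. We write $x\prec y$ if $x\le M^{C'}y$ eventually, for some fixed $C'$ and uniformly in $j$. Note that $M^{C'}\epsilon\to0$.

\emph{Step 3: one increment.} Condition on $e_1,\dots,e_{j-1}$, suppose that the process has not stopped, and put $i=i(j)$. Expectations and $L^p$ norms in this step are conditional.

Since $g\|SR_{j-1}S\|\le g\alpha M\to0$, the matrix $H_{j-1}+sg_i\Sigma_i$ is invertible for $0\le s\le2$. Its inertia therefore does not depend on $s$. Let $R=(H_{j-1}+g_i\Sigma_i)^{-1}$ and $Y=L^TRF$. We have
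\[
R-R_{j-1}=-g_iR_{j-1}S\Omega_i(I+g_i\alpha Y_{j-1}^{11}\Omega_i)^{-1}SR_{j-1}=-g_iR\Sigma_iR_{j-1}.
\]
As $g\alpha\le\epsilon/\sqrt n$, the two expressions give, in turn,
\begin{equation}\label{remove}
\|Y-Y_{j-1}\|_1\prec\epsilon/\sqrt n,\qquad \|Y-Y_{j-1}+g_iL^TR\Sigma_iRF\|_1\prec\epsilon^2/n .
\end{equation}
From $R^{-1}\delta_j=g_i^{-1}\delta_j-m_i$ we get
\begin{equation}\label{delta}
R\delta_j=g_i\delta_j+n^{-1/2}Rv_i ,
\end{equation}
and the same identity holds for $R_0$. Define
\begin{gather*}
h=\delta_j^TR\delta_j,\qquad p=e_j^TR\delta_j,\qquad q=e_j^TRe_j-\tau_i,\qquad \theta=|p|+|hq|,\\
\xi=F^TRe_j,\qquad \chi=F^TR\delta_j,\qquad \xi'=L^TRe_j,\qquad \chi'=L^TR\delta_j-w_j,
\end{gather*}
where $w_j=(0,\,0,\,g_iW^T\delta_j/(\sqrt n\,g\alpha))$. By (\ref{delta}), $h=g_i+v_i^TRv_i/n$. Using (F1), (\ref{trace})--(\ref{delta}) and $\|V^T\delta_j\|\le C/\sqrt n$, we obtain
\begin{equation}\label{sizes}
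\begin{gathered}
|h-g_i|\prec\frac1{n\gamma},\qquad \|p\|_{L^4}\prec\frac{\alpha}{\sqrt n\,\gamma},\qquad \|q\|_{L^2}\prec\alpha,\qquad \alpha|h|+\|\theta\|_{L^2}\prec\frac\epsilon{\sqrt n},\\
\|\xi\|_{L^4}\prec\alpha,\qquad \|\xi'\|_{L^4}\prec1,\qquad \|\chi\|\prec\frac1{\sqrt n},\qquad \|\chi'\|\prec\frac1{\sqrt n\,\gamma}.
\end{gathered}
\end{equation}
Call the step \emph{irregular} if $\theta>1/4$. This has probability $\prec\epsilon^2/n$.

Now $H_j=R^{-1}-(e_j,\delta_j)K^{-1}(e_j,\delta_j)^T$, where
\[
K=\begin{pmatrix}\tau_i&1\\1&0\end{pmatrix},\qquad
K-(e_j,\delta_j)^TR(e_j,\delta_j)=\begin{pmatrix}-q&1-p\\1-p&-h\end{pmatrix}.
\]
On a regular step both matrices have negative determinant, and hence the same inertia. By additivity of inertia under Schur complements, $H_j$ has the same inertia as $R^{-1}$, and so as $H_{j-1}$. The Woodbury formula gives
\begin{equation}\label{wood}
Y_j-Y=\xi'\phi^T+(\chi'+w_j)\psi_j^T,\qquad
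\phi=\frac{h\xi+(1-p)\chi}{(1-p)^2-hq},\quad \psi_j=\frac{(1-p)\xi+q\chi}{(1-p)^2-hq}.
\end{equation}
On an irregular step we set $R_j=R$ and $\phi=\psi_j=0$. In both cases $\|\psi_j\|\le C(\|\xi\|+\|q\chi\|)$ and
\[
\|\phi-h\xi-\chi\|\le C\theta(\|h\xi\|+\|\chi\|),\qquad \|\psi_j-\xi-q\chi\|\le C\theta(\|\xi\|+\|q\chi\|).
\]
Observe that $E(\xi'\xi^T)=L^TR\Sigma_iRF$. So the mean of $h\xi'\xi^T$ cancels the main term in (\ref{remove}), up to a trace norm $\prec\alpha|h-g_i|\prec\epsilon/n$. Also $E\|q\chi'\chi^T\|_1\prec\epsilon/n$. From (\ref{remove}), (\ref{sizes}), (\ref{wood}) and H\"older's inequality,
\begin{equation}\label{incr}
Y_j-Y_{j-1}=\xi'\chi^T+w_j\psi_j^T+Z_j+Z_j',\qquad Z_j=h\{\xi'\xi^T-E(\xi'\xi^T)\}+\chi'\xi^T,
\end{equation}
where $E(Z_j)=0$, $E\|Z_j\|_1^2\prec\epsilon^2/n$ and $E\|Z_j'\|_1\prec\epsilon/n$.

\emph{Step 4: summation.} All bounds in this step are uniform in $j$. By (F2), the partial sums of $Z_j+Z_j'$ are $o_P(1)$, both in Frobenius norm and under the functionals $\tr(\Omega_i\,\cdot)$ of block $11$. The term $\xi'\chi^T$ is a martingale difference, and $w_j\psi_j^T$ affects only the third block row. We treat the blocks in order.

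The first block of $\chi$ has norm $\prec\epsilon/\sqrt n$, and the second block of $\xi'$ has $L^2$ norm $\prec\epsilon$. Thus in blocks $11$, $21$, $22$ and $31$, the term $\xi'\chi^T$ obeys the same bound as $Z_j$. It follows that
\begin{equation}\label{stable}
\|Y_j^{11}-Y_0^{11}\|_F+\|Y_j^{21}-Y_0^{21}\|_F+\|Y_j^{22}-Y_0^{22}\|_F+\max_i\frac{|\tr(\Sigma_iR_j)-\tau_i|}{\alpha}=o_P(1).
\end{equation}
In particular, $\sqrt n\|\chi\|=O_P(1)$.

Block $12$ of $\xi'\chi^T$ is $(\gamma/\alpha)SRe_j\delta_j^TRV$. By (\ref{remove}), (\ref{delta}) and (\ref{stable}), replacing $R$ by $R_0$ changes it by a martingale difference with conditional second moment $o_P(1/n)$. Hence, up to the stopping time,
\begin{equation}\label{linear}
Y_j^{12}=Y_0^{12}+\frac\gamma\alpha\sum_{j'\le j}SQe_{j'}\delta_{j'}^TR_0V+o_P(1)=O_P(1).
\end{equation}

The conditional mean of $\|\psi_j\|^2$ is now seen to be $O_P(\alpha^2)$. Since the $\delta_j$ are orthonormal, (F2) gives
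\[
\Big\|\sum_{j'\le j}w_{j'}\psi_{j'}^T\Big\|_F^2\le\frac1{n\alpha^2}\sum_{j'\le n}\|\psi_{j'}\|^2=O_P(1).
\]
So $Y_j^{31}=O_P(1)$. Consequently, block $32$ of $\xi'\chi^T$ has conditional second moment $O_P(1/n)$, and $Y_j^{32}=O_P(1)$ as well.

We have shown that $\max_j\|Y_j\|_F=O_P(1)$, whereas $M\to\infty$. An irregular step occurs with probability $\prec\epsilon^2$. Together with (\ref{stable}), this shows that the process is stopped with probability tending to zero. Preservation of inertia gives (i). The bounds for $Y_n^{22}$ and $Y_n^{32}$ give (ii).
\end{proof}

\begin{lemma}\label{lem4}
In Lemma \ref{lem3}, suppose also that $\liminf\gamma\|\cR_{00}\|>0$. Then $\gamma\|W^T\hat R(\zeta)U\|_F$ is not $o_P(\sqrt n\,g\alpha)$.
\end{lemma}
\begin{proof}
Suppose that it is. Order the observations so that $n-1$ and $n$ belong to a class $i$ with $g_i=g$. Let $u$ be a nonrandom unit vector in the range of $U$, to be chosen later. Put $y=R_nu$, $y_j=\delta_j^Ty$ and $\bar y=U\cR_{00}U^Tu$. By Lemma \ref{lem3}(ii), $y_j=\bar y_j+o_P(1/\gamma)$.

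The observations within a class are exchangeable. Given the data up to permutations within classes, the mean of $(y_n-y_{n-1})^2$ is at most $2\|W^T\hat R(\zeta)u\|^2/(n_i-1)$. Hence $y_n-y_{n-1}=o_P(g\alpha/\gamma)$. For $j\in\{n-1,n\}$ put $s_j=e_j^Ty-\tau_iy_j$. Row $j$ of $H_ny=u$ reads $y_j/g-s_j=\delta_j^Tu+m_i^Ty$, and the right side is the same for both $j$. Therefore
\begin{equation}\label{small}
s_n-s_{n-1}=o_P(\alpha/\gamma).
\end{equation}

Now let $R=(H_{n-2}+2g\Sigma_i)^{-1}$, which is independent of $e_{n-1}$ and $e_n$. The first bound in (\ref{remove}) applies to it. So it satisfies (\ref{stable}), and (\ref{linear}) with the sum over $j'\le n-2$. With $j,j'\in\{n-1,n\}$, we have $y=R\{u+\sum_{j'}(e_{j'}y_{j'}+\delta_{j'}s_{j'})\}$, and so
\[
s_j=e_j^TRu+\sum_{j'}(e_j^TRe_{j'}-\tau_i1_{j=j'})y_{j'}+\sum_{j'}(e_j^TR\delta_{j'})s_{j'} .
\]
By (F1) and the bounds just recalled,
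\begin{gather*}
e_j^TRu=O_P(\alpha/\gamma),\qquad e_j^TR\delta_{j'}=o_P(1),\\
e_j^TRe_{j'}=e_j^TQe_{j'}+o_P(\alpha)=\tau_i1_{j=j'}+O_P(\alpha).
\end{gather*}
Thus $s_j=O_P(\alpha/\gamma)$, and the last sum is $o_P(\alpha/\gamma)$. Subtract the two equations, and use (\ref{linear}) and $\bar y_{n-1}=\bar y_n$. Then (\ref{small}) becomes $T=o_P(\alpha/\gamma)$, where
\[
T=(e_n-e_{n-1})^T\Big(NU^Tu+Q\sum_{j\le n-2}\bar y_je_j\Big)+\bar y_n(e_n^TQe_n-e_{n-1}^TQe_{n-1}).
\]
Along a subsequence, one of two cases holds.

In the first case, $a=o(\alpha)$, so that $b\sim\alpha/\gamma$. Choose $u$ with $\|SNU^Tu\|\ge b/\sqrt r$. Then $T=(e_n-e_{n-1})^TNU^Tu+O_P(a/\gamma)$. By (F1), this is not $o_P(\alpha/\gamma)$.

In the second case, $a/\alpha$ is bounded away from zero. Choose $u$ with $\|\bar y\|=\|\cR_{00}\|$. Since $\bar y$ is constant on classes and sums to zero, Condition 3 gives $\sum_{i(j)\ne i}\bar y_j^2\ge c\|\bar y\|^2$. By (F1), $\|SQ(e_n-e_{n-1})\|\ge ca$ with probability at least $c$. Given $e_{n-1}$ and $e_n$ in this event, $T$ is an affine function of $e_1,\dots,e_{n-2}$ with variance at least $ca^2\|\cR_{00}\|^2$. By (F1) again, $T$ is not $o_P(\alpha/\gamma)$. Both cases are contradictory.
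\end{proof}

\begin{lemma}\label{lem5}
Assume Conditions 1 to 3, and let $\tau$ be admissible solutions of (\ref{fp}) with $J=J(\tau)\to0$. Along some subsequence, $\cL$ is $O_P(J)$ and is not $o_P(J)$.
\end{lemma}
\begin{proof}
Unprimed quantities refer to $(z,\tau)$. Let $\Theta(\zeta)=\|\cR(\zeta,\tau)_{10}\|_F$ and $\hat\Theta(\zeta)=\|W^T\hat R(\zeta)U\|_F$.

\emph{Step 1: changing the spectral argument.} Call a sequence $\zeta>\kappa_+$ \emph{separated} if its distance $\gamma$ from $\{\kappa_1,\dots,\kappa_r,\kappa_+\}$ satisfies $\gamma_0+|\zeta-z|=O(\gamma)$. Let primes refer to $(\zeta,\tau')$. On the cube $\|\tau'-\tau\|_\infty\le\gamma/2$, both $\|\cR'\|$ and $g'$ are at most $2/\gamma$, and the number of eigenvalues of $\cK(\tau')$ above $\zeta$ is constant. By Lemma \ref{lem2}(ii), uniformly on the cube,
\[
\rho'=O(\rho),\qquad \|S(Q'-Q)S\|_1=O(\rho\gamma).
\]
Brouwer's theorem gives $\tau'=\tau+O(\rho\gamma)$ with $\tau_i'=\tr(\Sigma_iQ')$ for all $i$. For $\zeta=z$ we take $\tau'=\tau$. Then $\cR'=\cR(\zeta,\tau)+O(\rho/\gamma)$ in operator norm, so Lemma \ref{lem2}(i) gives
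\[
\sqrt n\,g'a'=O(\rho^{1/2}),\qquad \sqrt n\,g'\gamma b'\asymp\gamma\|\cR'_{10}\|_F=\gamma\Theta(\zeta)+O(\rho).
\]
By Lemma \ref{lem1}, $\gamma\Theta(\zeta)\le2\ell^{1/2}$. Put $\alpha'=a'+\gamma b'$ and $\sigma(\zeta)=\sqrt n\,g'\alpha'$. We obtain
\begin{equation}\label{sigma}
\sigma(\zeta)=O(J^{1/2}),\qquad \gamma\Theta(\zeta)\le C\sigma(\zeta)+O(\rho),\qquad \rho^{1/2}\le C\sigma(z),
\end{equation}
where the last bound uses Lemma \ref{lem2}(i) and (iii). The same lemma gives $a/\gamma_0=O(\rho^{1/2})$, so $\alpha'/\gamma\le a/\gamma+O(\rho)+b'\to0$. Thus Lemma \ref{lem3} applies to $(\zeta,\tau')$ for every separated $\zeta$.

\emph{Step 2: eigenvalues.} Pass to a subsequence along which all ratios $(\kappa_{l'}-z)/(\kappa_l-z)$, $l,l'\le r$, converge in $[0,\infty]$. Choose $\omega_0\in(0,1/2]$ such that every limit other than $1$ is at distance at least $2\omega_0$ from $1$. For fixed $\omega\in(0,\omega_0]$, the points $\kappa_l\pm\omega(\kappa_l-z)$ are separated, with $\gamma\sim\omega(\kappa_l-z)$. The point $z-\gamma_0/2$ is separated too. By Lemma \ref{lem3}(i), the eigenvalues $\hat\kappa_s$ of $G$ satisfy
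\[
\frac{\hat\kappa_l-z}{\kappa_l-z}=1+o_P(1)\quad(l\le r),\qquad P(\hat\kappa_{r+1}<z-\gamma_0/2)\to1 .
\]
Put $\zeta_0=z$, and for $1\le l\le r$ put $\gamma_l=\omega_0(\kappa_l-z)$ and $\zeta_l=\kappa_l-\gamma_l$. It follows that
\begin{equation}\label{norms}
\|\hat R(\zeta_0)\|=O_P(1/\gamma_0),\qquad \|\hat R(\zeta_l)\|=\{1+o_P(1)\}/\gamma_l\quad(1\le l\le r).
\end{equation}

\emph{Step 3: upper bound.} Since $\|f_l^1\|\to0$ for $l\le r$, at $\zeta_l$ we have
\begin{equation}\label{pole}
f_l^{0T}\cR'_{00}f_l^0=-\{1+o(1)\}/\gamma_l .
\end{equation}
The same holds at $\zeta_0$ with $f_r$ and $\gamma_0$. With probability tending to one, $-\hat R(\zeta_l)\le\|\hat R(\zeta_l)\|\hat U\hat U^T$. So Lemma \ref{lem3}(ii), (\ref{norms}) and (\ref{pole}) give $\|\hat U^TUf_l^0\|^2\ge1-o_P(1)$. Sum over $l$ and use $\sum_{l\le r}f_l^0f_l^{0T}\le I_r$. This yields $\cL=o_P(1)$. Lemma \ref{lem1} now applies to $G$, and with Lemma \ref{lem3}(ii) and (\ref{sigma}) it gives
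\[
\cL\le\{2+o_P(1)\}\sum_{l=1}^r\gamma_l^2\hat\Theta(\zeta_l)^2=O_P(J)
\]
with probability tending to one.

\emph{Step 4: lower bound.} Lemma \ref{lem1} applied to $\cK(\tau)$ gives $\ell\le2\sum_{l=1}^r\gamma_l^2\Theta(\zeta_l)^2$. By (\ref{sigma}), $J=O\{\max_{0\le l\le r}\sigma(\zeta_l)^2\}$. Pass to a subsequence along which a fixed $l$ attains the maximum. By (\ref{pole}) and Lemma \ref{lem4}, $\gamma_l\hat\Theta(\zeta_l)$ is not $o_P(J^{1/2})$. By Lemma \ref{lem1} and (\ref{norms}), it is at most $O_P(1)\cL^{1/2}$. Hence $\cL$ is not $o_P(J)$.
\end{proof}

For $s\ge0$, let \emph{model $s$} be obtained by appending the $r$ rows of $s^{1/2}U^T$ to $X$. The new coordinates are constant on classes, so this is again a mixture satisfying Conditions 1 to 3 with the same $C_0$. Denote its error by $\cL_s$.

\begin{lemma}\label{lem6}
Assume Conditions 1 to 3. Then $\cL_s\le\cL$ for all $s>0$. If $0<\omega<\min(\cI,1/4)$, then for some $s>0$, model $s$ has an admissible solution of (\ref{fp}) with $J=\omega$.
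\end{lemma}
\begin{proof}
In model $s$, the matrix $G$ becomes $G+sUU^T$. Let $\hat P$ and $\hat P_s$ be the leading projections of rank $r$ of these two matrices. By Ky Fan's maximum principle,
\[
\tr\{(\hat P-\hat P_s)G\}\ge0,\qquad \tr\{(\hat P_s-\hat P)(G+sUU^T)\}\ge0 .
\]
Adding the inequalities gives $s(\cL-\cL_s)\ge0$.

The matrix $\cK(\tau)$ becomes $\cK(\tau)+s\diag(I_r,0)$, together with decoupled eigenvalues $\tau_i$. The latter do not affect admissibility, $z$, $J$ or (\ref{fp}). Also, $\|\cX^TS\|_F$ does not depend on $s$. Suppose that no solution has $J=\omega$ for any $s>0$. The same is true for $s=0$, since $\omega<\cI$. Let $\mathcal S$ be the set of $s\ge0$ for which some admissible solution has $J<\omega$. We show that $\mathcal S$ is nonempty, open and closed in $[0,\infty)$. Then $0\in\mathcal S$, which contradicts $\omega<\cI$.

As $s\to\infty$, all $\tau$ with $\|\tau-t\|_\infty\le1$ become admissible, and $\|\cR\|$ and $\ell$ tend to zero uniformly. By Brouwer's theorem, all large $s$ belong to $\mathcal S$.

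Near a solution $(s,\tau)$ with $J<\omega$, admissibility and $J<\omega$ persist. The function $z$ is $1$-Lipschitz in $\tau$ for the maximum norm. So by Lemma \ref{lem2}(ii), the right side of (\ref{fp}) is $\frac12$-Lipschitz in $\tau$ there. It is continuous in $s$, and hence has a nearby fixed point for all nearby $s$. Thus $\mathcal S$ is open.

Finally, take a convergent sequence in $\mathcal S$ and corresponding solutions. These are bounded, because
\begin{equation}\label{taut}
|\tr(\Sigma_i\cX\cR\cX^T)|\le\|\cX^TS\|_F\,\rho^{1/2}.
\end{equation}
So we may assume that they converge. Suppose that $\gamma_0\to0$. By Lemma \ref{lem2}(iii), $g\to\infty$, and then $a\to0$ by Lemma \ref{lem2}(i). As $n$ and $d$ are fixed here, $\tau_i=\tr(\Sigma_iQ)\to0$ for all $i$. Hence $\kappa_r=\tau_{\max}+1/g+\gamma_0\to0$. This contradicts $\kappa_r\ge n\lambda_r+\min_i\tau_i$, where $\lambda_r>0$ refers to the original model. So the limit is an admissible solution with $J\le\omega$, and therefore with $J<\omega$. Thus $\mathcal S$ is closed.
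\end{proof}

\subsection{Proofs of the theorems, corollaries and proposition}
\subsubsection{Proof of Theorem \ref{thm2}}
Suppose that the upper bound fails for some $\omega$. Then there are models indexed by $\nu\to\infty$, with a common $k$, such that $P(\cL>\nu\cI)>\omega$. Choose $J'>\cI$ with $P(\cL>\nu J')>\omega$. Since $\cL\le r$, we have $J'\to0$. So eventually there are admissible solutions with $J<J'$. This contradicts Lemma \ref{lem5}.

Suppose that the lower bound fails. Then there are models with $P(\cL\ge\cI/\nu)<1/\nu$, and necessarily $\cI>0$. Lemma \ref{lem6} provides enlarged models having solutions with $J=\cI/\nu^{1/2}\to0$. Their errors satisfy $\cL_s\le\cL=o_P(J)$. This also contradicts Lemma \ref{lem5}. \qed

\subsubsection{Proofs of Theorem \ref{thm1} and Corollary \ref{cor1}}
For $k=2$ we have $B=(n\eta_1\eta_2)^{1/2}\mu_{1,2}$ and
\[
\cK(\tau)=\begin{pmatrix}\kappa_0(\tau)&y^T\\y&\cD(\tau)\end{pmatrix},\qquad
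\begin{aligned}
\kappa_0(\tau)&=n\eta_1\eta_2\Delta_{1,2}+\eta_2\tau_1+\eta_1\tau_2,\\
\cD(\tau)&=\cY^T\cY+\diag(\tau_1I_d,\tau_2I_d),
\end{aligned}
\]
where $y=\cY^TB$. Note that $\kappa_0(t)-t_i=n_iD_i$ and
\begin{equation}\label{two}
\|y\|^2\asymp n^2\mu_{1,2}^T\Sigma_*\mu_{1,2},\qquad \|\cX^TS\|_F^2\le C\{\|y\|^2+n\tr(\Sigma_*^2)\}.
\end{equation}

(i) By Theorem \ref{thm2}, there are admissible solutions with $J\to0$. Take any such sequence. Let $i$ attain $\tau_{\max}$, and put $\Lambda=\kappa_1-\tau_i>0$. By interlacing, $\cD\le\kappa_1I$, which is equivalent to
\begin{equation}\label{inter}
\sum_{m=1}^2\frac{n_m\Sigma_m}{\kappa_1-\tau_m}\le I_d .
\end{equation}
With Condition 2, this gives $\|\cY\|^2=O(\Lambda)$. So the block row of $\kappa_1I-\cD$ belonging to class $i$ has norm $O(\Lambda)$. Take this block of the equation $yf_1^0=(\kappa_1I-\cD)f_1^1$ and use Condition 2 again. We get
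\[
\|y\|=O(\Lambda\ell^{1/2}),\qquad \kappa_1-\kappa_0(\tau)=y^Tf_1^1/f_1^0=o(\Lambda).
\]
The block row of $zI-\cK$ belonging to class $i$ therefore has norm $O(\Lambda)$ as well. From $\cX^TS=(zI-\cK)\cR\cX^TS$, it follows that $n\tr(\Sigma_*^2)=O(\Lambda^2\rho)$. By (\ref{taut}) and (\ref{two}), $\tau-t=o(\Lambda)$. Hence $n_mD_m\sim\kappa_1-\tau_m$ for $m=1,2$. This shows that $D>0$ eventually and that $\beta=O(J)$. Finally, (\ref{inter}) gives $\limsup\vartheta\le1$.

(ii) Now put $\Lambda=\min_in_iD_i$, and fix $\omega>0$ with $\vartheta\le1-4\omega$ eventually. By the definition of $\vartheta$, we have $\cY^T\cY\le\vartheta\diag(n_1D_1I_d,n_2D_2I_d)$. So on the cube $\|\tau-t\|_\infty\le\omega\Lambda$,
\[
\cD(\tau)\le\{\kappa_0(\tau)-2\omega\Lambda\}I .
\]
By interlacing, these $\tau$ are admissible and $\|\cR\|\le1/(\omega\Lambda)$. The eigenvector equation gives $\ell\le\|y\|^2/(2\omega\Lambda)^2$. By (\ref{two}), $J=O(\beta)$ on the cube, and the quantity in (\ref{taut}) is $O(\beta\Lambda)$. Brouwer's theorem gives a solution, so $\cI=O(\beta)$. The proof of (i) applies to every sequence of solutions with $J\to0$, so also $\beta=O(\cI)$. Theorem \ref{thm2} completes the proof.

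Corollary \ref{cor1} follows because $\vartheta^2\le\tr(\Sigma_*^2)/D^2\le n\beta$. \qed

\subsubsection{Proof of Corollary \ref{cor2}}
The right side of (\ref{fp}) does not depend on $i$, so every solution has equal coordinates. For such $\tau$, we have $\cK(\tau)=\cX^T\cX+\tau_1I$. If $\lambda_r=\lambda_{r+1}$, no such $\tau$ is admissible and $\cI=1$. Otherwise $\cR$ does not depend on $\tau_1$, and there is exactly one admissible solution.

For $\lambda_s>0$ we may take $f_s=\cX^Th_s/(n\lambda_s)^{1/2}$, so that $\|f_s^1\|^2=h_s^T\Sigma_1h_s/\lambda_s$. Hence $\ell=\ell_0$ and
\[
\rho=k\sum_{s}y_s\|f_s^1\|^2,\qquad y_s=\frac{\lambda_s^2}{n\{(\lambda_r+\lambda_{r+1})/2-\lambda_s\}^2}.
\]
We have $\rho_0\le\sum_{s>r}y_s\le4\rho_0$, and $y_l\le y_r\le8/n+8\rho_0$ for $l\le r$. Also $1-\ell_0\le\|f_s^1\|^2\le1$ for $s>r$. Therefore
\[
(1-\ell_0)\rho_0\le\rho/k\le4\rho_0+8(1+\rho_0)\ell_0,
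\]
which gives $\cI\asymp\min(1,\ell_0+\rho_0)$. \qed

\subsubsection{Proof of Corollary \ref{cor3}}
Put $\Lambda=n\tilde\lambda_r$. Then $\|\cY\|^2=o(\Lambda)$, $n\lambda_r\sim\Lambda$ and $n\lambda_{r+1}=o(\Lambda)$.

For admissible $\tau$, the matrix $\cR$ has $r$ negative eigenvalues. So $SQS\ge\Sigma_*-A$ for some $A\ge0$ of rank at most $r$. By Weyl's inequality, $a^2\ge\tr(\Sigma_*^2)-r\|\Sigma_*\|^2$. Also $1/g\le\kappa_r-\tau_{\max}\le n\lambda_r$. Lemma \ref{lem2}(i) gives
\[
\rho\ge c\{\tr(\Sigma_*^2)-r\|\Sigma_*\|^2\}/(n\lambda_r^2).
\]
With Theorem \ref{thm2}, this proves necessity.

For sufficiency, consider first the pair $(\zeta,\tau)=(t_1+\Lambda/2,\ t_11_k)$. Weyl's inequality gives $\sum_{s>r}\lambda_s^2\le\tr(\Sigma_*^2)$. By the Cauchy--Schwarz inequality,
\[
\sum_s\frac{n\lambda_s\,h_s^T\Sigma_*h_s}{|\Lambda/2-n\lambda_s|}=O\{\|\Sigma_*\|+n\tr(\Sigma_*^2)/\Lambda\}=o(\Lambda).
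\]
So at this pair, $\tr(\Sigma_iQ)=t_i+o(\Lambda)$ and $\rho\to0$. Eventually every $\tau$ with $\|\tau-t\|_\infty\le\Lambda/4$ is admissible, with $\|\cR\|=O(1/\Lambda)$ and $z-t_1=O(\Lambda)$. By Lemma \ref{lem2}(ii), the same two estimates hold at $(z,\tau)$, uniformly on this cube. Brouwer's theorem gives a solution $\tau=t+o(\Lambda)$ with $\rho\to0$. For it, $\cK(\tau)=\cX^T\cX+t_1I+o(\Lambda)$ and $\cX=(B,0)+o(\Lambda^{1/2})$ in operator norm.

By the $\sin\Theta$ theorems of \citet{Davis:1970} and \citet{Wedin:1972}, an eigenspace or singular subspace moves by $o(1)$ under a perturbation that is negligible relative to its gap. Applying them to the last two relations gives $\ell\to0$. Hence $\cI\to0$. \qed

\subsubsection{Proof of Proposition \ref{pro1}}
We separate the span of the means from its complement, as in the one-sided perturbation bounds of \citet{Cai:2018}. Let $\Lambda=n\tilde\lambda_r$ and $\mathcal E=(e_1,\dots,e_n)$, and let $P_B$ project onto the range of $B$. By independence,
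\[
E\|\mathcal E^T\mathcal E-\diag(t_{i(1)},\dots,t_{i(n)})\|_F^2\le n^2\tr(\Sigma_*^2)+n\max_j\var(\|e_j\|^2)=o(\Lambda^2).
\]
Also $E\|P_B\mathcal E\|_F^2\le nr\|\Sigma_*\|=o(\Lambda)$. With $Z=P_BXP_n$, we thus have, in operator norm,
\[
Z=BU^T+o_P(\Lambda^{1/2}),\qquad G=Z^TZ+P_n\mathcal E^T(I-P_B)\mathcal EP_n=Z^TZ+t_1P_n+o_P(\Lambda).
\]
The nonzero singular values of $BU^T$ are $(n\tilde\lambda_l)^{1/2}\ge\Lambda^{1/2}$. The two $\sin\Theta$ theorems give $\cL=o_P(1)$.

Now fix the $n_i$ and assume (Y2) to (Y5). Lemma A.5 of \citet{Yata:2015} states that, under (Y5), $\tilde\lambda_l/\Delta_{l,l+1}$ has a positive finite limit and the $l$th right singular vector of $BU^T$ tends to $u_l$, up to sign, for each $l\le r$. Thus the hypotheses of the first part hold. Moreover, the gaps between consecutive singular values, down to the $(r+1)$th, are at least of order $\Lambda^{1/2}$. Applying the same two theorems to each singular vector gives $\hat u_l\to u_l$ in probability, up to sign. \qed

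\end{document}
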